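\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gb}{\boldsymbol G}
\newcommand{\tp}{\mathsf T}
\newcommand{\nm}{\mathbf n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[$\theta$-semisimple classes via bilinear forms]
{$\theta$-semisimple classes of type D in $\PSL_n(q)$ via bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be odd, let $n\geq3$ and let $\theta$ be the graph automorphism of $\PSL_n(q)$. Carnovale and Garc\'ia Iglesias proved that the $\theta$-semisimple twisted classes are racks of type D, apart from a table of possible exceptions that includes several infinite families. We give a short proof, based on linear algebra and two lemmas about groups with two generators. It also leaves fewer exceptions: there are none for $n\geq5$, and the remaining ones lie in eight groups.
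\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem of deciding which twisted conjugacy classes of finite simple groups are of type D. Its purpose is to give an elementary proof of the main theorem of Carnovale and Garc\'ia Iglesias \cite{CG} on $\PSL_n(q)$, in a stronger form.

A rack is a set with a self-distributive operation $\rhd$ whose left translations are bijective. Conjugacy classes, with $r\rhd s=rsr^{-1}$, are the basic examples. A rack is \emph{of type D} if some subrack is a disjoint union of two subracks $R$ and $S$, with $r\rhd(s\rhd(r\rhd s))\neq s$ for some $r\in R$ and $s\in S$. The notion comes from the classification of pointed Hopf algebras. By \cite[Theorem 3.6]{AFGV}, a finite rack of type D \emph{collapses}: its Nichols algebra is infinite-dimensional for every finite faithful $2$-cocycle. Type D is inherited from quotients, so the simple racks matter most, and among them are the twisted classes of finite simple groups \cite{AG}. Alternating groups are studied in \cite{AFGV} and twisted classes of sporadic groups in \cite{FV}. For ordinary classes in groups of Lie type, see \cite{ACG} and the recent paper \cite{AC}.

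\medbreak

Throughout, $q$ is a power of an odd prime $p$ and $\Gb=\PSL_n(q)$. Let $J$ be the antidiagonal matrix with $J_{i,n+1-i}=(-1)^{i-1}$, and let $\theta(g)=Jg^{-\tp}J^{-1}$, where $g^{-\tp}$ is the inverse transpose. We assume $n\geq3$, since $\theta$ is trivial on $\PGL_2(q)$. For $x\in\PGL_n(q)$ we consider the rack
\[
\Oc_x^{\theta,\Gb}=\{gx\theta(g)^{-1}: g\in\Gb\},\qquad y\rhd z=y\theta(zy^{-1}).
\]
If $X\in\GL_n(q)$ lifts $x$, the matrix $\nm(x)=X\theta(X)$ depends only on $x$. The element $x$ is \emph{$\theta$-semisimple} if $\nm(x)$ is semisimple, or equivalently if $x\theta$ has order prime to $p$ in $\PGL_n(q)\rtimes\langle\theta\rangle$.

\begin{theorem}\label{thm:main}
Let $x\in\PGL_n(q)$ be $\theta$-semisimple. If $(n,q,x)$ does not occur in Table \ref{tab}, then $\Oc_x^{\theta,\Gb}$ is of type D.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
$n$ & $q$ & $\nm(x)$\\ \hline\hline
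3 & $3,5,7,13$ & not scalar\\ \hline
4 & $3,7$ & not scalar\\ \hline
4 & $5,9$ & not scalar, with $1$ or $-1$ as an eigenvalue\\ \hline
4 & $3,5,7,9$ & the identity\\ \hline
\end{tabular}
\medskip
\caption{The cases excluded from Theorem \ref{thm:main}.}\label{tab}
\end{table}

The classes in the last row are not of type D (Proposition \ref{pro:not}). We do not decide the other three rows. Every class in Table \ref{tab} is among the possible exceptions of \cite[Theorem 1.1]{CG}, as we check in \S\ref{subsec:compare}, so that theorem follows in full. The infinite families of exceptions in \cite{CG} disappear. In particular, the class left open in \cite[Remark 5.14 and Question 1]{CG}, for $n$ twice an odd number, is of type D. We also obtain \cite[Theorem 1.1$'$]{CG} without its exception and without its bound on $q$.

\begin{corollary}\label{cor}
Let $n\geq5$ and $\psi=\Ad(h)\circ\theta$, with $h\in\PGL_n(q)$ diagonal. If $y\in\Gb$ and $y\psi$ has order prime to $p$, then the $\psi$-twisted class of $y$ in $\Gb$ is of type D, and hence collapses.
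\end{corollary}

The proof in \cite{CG}, the only earlier one known to us, moves each class into a maximal torus by the Lang--Steinberg theorem. It then runs through the conjugacy classes of a Weyl group, and relies in some cases on results about classes of type D in symmetric groups. None of this is needed here. We view $XJ$ as a bilinear form, as suggested by Vinberg in \cite[Remark 4.3]{CG}. The main observation is that every $\theta$-semisimple class is closed under inversion in $\PGL_n(q)\rtimes\langle\theta\rangle$. We may therefore replace a pair $(r,s)$ by $(r,s^{-1})$ whenever it fails the test for type D. This freedom settles, for all $q$ at once, every form that splits into two summands which are neither symmetric nor skew-symmetric. Large symmetric or skew-symmetric summands are handled by a $2\times2$ matrix, and what remains comes down to three divisibility tests.

Section \ref{sec:prelim} lists the standard facts we use, and Section \ref{sec:general} contains the two lemmas on groups. In Section \ref{sec:forms} we pass to bilinear forms and prove closure under inversion. The theorem is proved in Section \ref{sec:classes}. No result of \cite{CG} is used.

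\section{Preliminaries}\label{sec:prelim}

\subsection{Racks of type D}
A conjugacy class $\Oc$ of a finite group is of type D if and only if there are $r,s\in\Oc$ such that
\begin{equation}\label{eq:D}
(rs)^2\neq(sr)^2\quad\text{and}\quad r,s\text{ are not conjugate in }\langle r,s\rangle;
\end{equation}
see \cite[Remark 2.3]{ACG}. Given such a pair, one takes for $R$ and $S$ the classes of $r$ and $s$ in $\langle r,s\rangle$. We call $\Oc$ \emph{real} if $\Oc^{-1}=\Oc$.

\subsection{Matrices}
Let $B$ and $C$ be invertible matrices over $\F_q$. They are \emph{congruent} if $C=gBg^{\tp}$ for some $g$. We write $B\sim C$ if $g$ can be chosen with determinant $1$. Block diagonal sums are written $B\oplus C$, and a matrix is \emph{indecomposable} if it is not congruent to a sum of two smaller ones. We call $B$ \emph{reflexive} if $B^{\tp}=\pm B$. The following facts are classical; see for example \cite[Kapitel II]{H} and \cite{T}.

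\begin{enumerate}
\item[(F1)] If $S,S'$ are invertible symmetric matrices of equal size and $\det S'=e^2\det S$ with $e\in\F_q^\times$, then $S'=gSg^{\tp}$ for some $g$ with $\det g=e$. (They are congruent, and a reflection corrects the sign of $\det g$.) If $S$ has size at least $3$, it is congruent to a sum $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus S''$.
\item[(F2)] Invertible skew-symmetric matrices have even size, and any two of equal size are congruent.
\item[(F3)] For $l\geq2$, every abelian normal subgroup of $\SL_l(q)$ consists of scalars. This includes $\SL_2(3)$.
\item[(F4)] The element orders of $\PSL_2(q)$ are $p$ and the divisors of $(q\pm1)/2$.
\end{enumerate}

\section{General arguments}\label{sec:general}

Part (1) of the first lemma is the known dihedral criterion, cf.\ \cite[Lemma 2.5]{FV} and \cite[Remark 3.5]{CG}. Part (2) is an abstract form of the way \cite[Lemma 5.3]{CG} is applied there with the longest element of the Weyl group. Real and quasi-real classes were already exploited in \cite{AFGV}.

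\begin{lemma}\label{lem:dihedral}
Let $\Oc$ be a conjugacy class of a finite group and let $r\in\Oc$. Suppose that $t$ satisfies $rtr^{-1}=t^{-1}$, $tr\in\Oc$ and $t^4\neq1$. Then $\Oc$ is of type D in each of these cases:
\begin{enumerate}
\item $t$ has even order;
\item $\Oc$ is real and $r^2\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $L=\langle r,t\rangle$ the element $r^2$ is central, and the class of $r$ is $\langle t^2\rangle r$. Let $s=tr^{e}$ with $e=\pm1$. Then $L=\langle r,s\rangle$, $rs=t^{-1}r^{1+e}$ and $sr=tr^{1+e}$. Since $t^4\ne1$, we get $(rs)^2\neq(sr)^2$.

If $t$ has even order, then $t\notin\langle t^2\rangle$, so \eqref{eq:D} holds with $s=tr$. Suppose that $t$ has odd order and that (2) holds. Take $s=tr^{-1}=(tr)^{-1}\in\Oc$. If $s\in\langle t^2\rangle r$, then $r^2\in\langle t\rangle$. In that case $r^2$ has odd order and is both inverted and centralized by $r$, so $r^2=1$, a contradiction. Hence \eqref{eq:D} holds.
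\end{proof}

\begin{lemma}\label{lem:squares}
Let $r,s$ be elements of a group. If $(rs)^2=(sr)^2$ and $(rs^{-1})^2=(s^{-1}r)^2$, then $r^2$ and $s^2$ commute.
\end{lemma}

\begin{proof}
The element $a=(rs)^2$ commutes with $rs$, and $r^{-1}ar=(sr)^2=a$. So $a$ is central in $\langle r,s\rangle$, and likewise $b=(rs^{-1})^2$ is central. Now
\[
sr^2s^{-1}=(srs)(s^{-1}rs^{-1})=(r^{-1}a)(r^{-1}b)=r^{-2}ab.
\]
Conjugating by $s$ again gives $s^2r^2s^{-2}=(r^{-2}ab)^{-1}ab=r^2$.
\end{proof}

\section{Twisted classes and bilinear forms}\label{sec:forms}

\subsection{The class of a form}
Let $\Gamma_n=\GL_n(q)\rtimes\langle\iota\rangle$, where $\iota^2=1$ and $\iota g\iota=g^{-\tp}$. Let $\pi$ be the quotient map of $\Gamma_n$ by the scalar matrices. For $B\in\GL_n(q)$ put $r_B=B\iota$ and $\sigma_B=BB^{-\tp}$. Then
\begin{equation}\label{eq:dictionary}
gr_Bg^{-1}=r_{gBg^{\tp}},\qquad r_B^{-1}=r_{B^{\tp}},\qquad r_B^2=\sigma_B.
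\end{equation}
We use this notation for matrices of any size. The set
\[
\Oc_B=\{\pi(r_C): C\sim B\}
\]
is the conjugacy class of $\pi(r_B)$ in $\langle\Gb,\pi(r_B)\rangle$. Congruent matrices give isomorphic racks, because $\PGL_n(q)$ normalizes $\Gb$. Note that $B$ is reflexive if and only if $\sigma_B$ is scalar, that is, $\pi(r_B)^2=1$.

Since $J^{\tp}=(-1)^{n-1}J$, the element $\pi(r_J)$ is an involution, and it induces $\theta$ on $\PGL_n(q)$. Right multiplication by $\pi(r_J)$ therefore turns twisted conjugation, and the operation $\rhd$, into conjugation. Thus, if $X$ lifts $x$ and $B=XJ$, then
\begin{equation}\label{eq:translate}
\Oc_x^{\theta,\Gb}\simeq\Oc_B\quad\text{as racks},\qquad \sigma_B=(-1)^{n-1}\nm(x).
\end{equation}

We identify $B$ with the form $B(u,w)=uBw^{\tp}$ on the space $V$ of row vectors. We call $B$ a \emph{semisimple form} if $\sigma_B$ is semisimple. This property passes to congruent matrices and to summands. The operator $\sigma_B$ is the classical asymmetry of the form; see \cite{W,R}, and \cite{FG} for its use in $\Gamma_n$. We prove below the little that we need of this theory.

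\subsection{Blocks}
Split a semisimple form into indecomposable summands and collect the reflexive ones. This shows that it is congruent to
\begin{equation}\label{eq:decomposition}
S\oplus A\oplus B_1\oplus\dots\oplus B_k,
\end{equation}
where $S$ is symmetric, $A$ is skew-symmetric, and each $B_i$ is indecomposable and not reflexive. We allow $k=0$, and $S$ or $A$ may be empty.

By a \emph{block} we mean either an indecomposable non-reflexive semisimple form, or a reflexive form of size $2$.

\begin{lemma}\label{lem:block}
A block $B$ has even size $2d$, and there is a field $K$ of $2d\times2d$ matrices, of degree $d$ over the scalars $\F_q$, such that the following hold. Here $N\colon K\to\F_q$ is the norm.
\begin{enumerate}
\item If $c\in K^\times$, then $cB=Bc^{\tp}$, and $cB=gBg^{\tp}$ for some $g$ with $\det g=N(c)$.
\item $B\sim-B^{\tp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
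If $B$ is reflexive of size $2$, take $K=\F_q$. Both claims follow from (F1) if $B$ is symmetric, and from $gBg^{\tp}=(\det g)B$ if $B$ is skew-symmetric.

Now let $B$ be indecomposable and not reflexive, and put $\sigma=\sigma_B$. We have $B(u,w)=B(w,u\sigma)$. So the left and right orthogonals of a $\sigma$-stable subspace coincide. Applying the identity twice shows that $\sigma$ is an isometry. The commutative algebra $E=\F_q[\sigma]$ thus has an involution $*$, with $\sigma^*=\sigma^{-1}$, such that
\[
B(ua,w)=B(u,wa^*)\qquad(a\in E).
\]
As $\sigma$ is semisimple, $E$ has no non-zero nilpotent elements.

Let $K=\{c\in E:c^*=c\}$, so that $cB=Bc^{\tp}$ for $c\in K$. An idempotent $e\in K$ gives an orthogonal decomposition $V=Ve\oplus V(1-e)$, so $e$ is $0$ or $1$. Hence $K$ is a field; let $d$ be its degree. The element $\delta=\sigma-\sigma^{-1}$ is non-zero, since otherwise $\sigma\in K$ and $\sigma^2=1$, which forces $\sigma=\pm1$. We have $\delta^*=-\delta$ and $\delta^2\in K^\times$. Therefore $E=K\oplus K\delta$ is the decomposition of $E$ into eigenspaces of $*$, and every eigenvector is invertible. In particular, the only $*$-stable ideals of $E$ are $0$ and $E$.

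Since $B$ is not skew-symmetric, there is $v\in V$ with $B(v,v)\neq0$. For $a,b\in E$ we have
\begin{equation}\label{eq:flip}
B(va^*,vb^*)=B(vb,va).
\end{equation}
The left and right radicals of $vE$ coincide, so \eqref{eq:flip} shows that the ideal $\{a\in E:B(va,vE)=0\}$ is $*$-stable. It does not contain $1$, so it is zero. Thus $a\mapsto va$ is injective and $vE$ is non-degenerate. Being $\sigma$-stable, $vE$ is then an orthogonal summand. Hence $V=vE\simeq E$ has dimension $2d$.

For $a=\alpha+\beta\delta$ with $\alpha,\beta\in K$, multiplication by $a$ on $E$ has determinant $aa^*=\alpha^2-\beta^2\delta^2$ over $K$. Therefore
\[
aBa^{\tp}=aa^*B,\qquad \det a=N(aa^*).
\]
A non-degenerate binary quadratic form over a finite field takes every non-zero value, so (1) follows.

Finally, the linear map $j\colon va\mapsto va^*$ has determinant $(-1)^d$, and $jBj^{\tp}=B^{\tp}$ by \eqref{eq:flip}. By (1) there is $g$ with $gBg^{\tp}=-B$ and $\det g=N(-1)=(-1)^d$. Then $jg$ has determinant $1$ and carries $B$ to $-B^{\tp}$.
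\end{proof}

Gow \cite{G} showed that every invertible matrix is congruent to its transpose. We need a version that controls the determinant.

\begin{lemma}\label{lem:real}
If $B$ is a semisimple form, then $B\sim B^{\tp}$ or $B\sim-B^{\tp}$. Consequently $\Oc_B$ is real.
\end{lemma}

\begin{proof}
The claim is invariant under congruence. By \eqref{eq:decomposition} and (F2) we may assume $B=S\oplus C$, with $S$ symmetric and $C$ a sum of blocks. By Lemma \ref{lem:block}, $C\sim-C^{\tp}$ and $C$ is congruent to $-C$. If $S$ is empty, we are done. Otherwise, choose $g$ with $gBg^{\tp}=B^{\tp}$. Then $\det g=\pm1$, and we can correct the sign with a reflection of $S$. The last assertion follows from \eqref{eq:dictionary}.
\end{proof}

\section{The $\theta$-semisimple classes}\label{sec:classes}

\subsection{Strategy}
In this section $B$ is a semisimple form of size $n\geq3$. We call $t\in\GL_n(q)$ \emph{admissible} if
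\[
tB=Bt^{\tp}\quad\text{and}\quad tB\sim B.
\]
In that case $r_Btr_B^{-1}=t^{-1}$ and $\pi(tr_B)\in\Oc_B$. By Lemmas \ref{lem:dihedral} and \ref{lem:real}, $\Oc_B$ is of type D as soon as there is an admissible $t$ such that either
\begin{enumerate}
\item[(D1)] $\pi(t)$ has even order greater than $4$, or
\item[(D2)] $t^4$ is not scalar and $B$ is not reflexive.
\end{enumerate}
We use (D1) when $B$ has a large reflexive summand, Lemma \ref{lem:squares} when it has two non-reflexive summands, and (D2) for the rest.

\subsection{The three constructions}

\begin{proposition}\label{pro:reflexive}
The class $\Oc_B$ is of type D in each of these cases:
\begin{enumerate}
\item $B$ has a symmetric summand of size at least $3$;
\item $B$ has a skew-symmetric summand of size at least $4$, and $n\geq5$ or $q\geq11$.
\end{enumerate}
Here the summand may be $B$ itself.
\end{proposition}

\begin{proof}
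The matrix $u_0=-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\SL_2(q)$ has order $2p\geq6$.

(1) By (F1) we may assume $B=H\oplus B'$ with $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix $u_0H$ is symmetric and has the same determinant as $H$. So $u_0H=Hu_0^{\tp}$, and $u_0H\sim H$ by (F1). Thus $t=u_0\oplus I_{n-2}$ is admissible and $\pi(t)$ has order $2p$. Apply (D1).

(2) By (F2) we may assume $B=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)\oplus B'$. For $u\in\SL_2(q)$ put $g=u\oplus I_{n-2}$ and $t=u\oplus u^{\tp}\oplus I_{n-4}$. Then $tB=Bt^{\tp}=gBg^{\tp}$, so $t$ is admissible. If $n\geq5$, take $u=u_0$, so that $\pi(t)$ has order $2p$. If $n=4$, the order of $\pi(t)$ is the order of $u$ in $\PSL_2(q)$. By (F4) we can make it the even one of the numbers $(q\pm1)/2$, which exceeds $4$ for $q\geq11$. Apply (D1).
\end{proof}

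The next proof follows the product construction of \cite[Lemma 2.10]{ACG}. One summand gives the inequality in \eqref{eq:D}, and the other separates $r$ from $s$.

\begin{proposition}\label{pro:two}
If $B=C\oplus D$ and neither $C$ nor $D$ is reflexive, then $\Oc_B$ is of type D.
\end{proposition}

\begin{proof}
Let $l$ be the size of $C$. The matrix $\sigma_C\in\SL_l(q)$ is not scalar, so by (F3) it fails to commute with one of its $\SL_l(q)$-conjugates. By \eqref{eq:dictionary}, this gives $C_1\sim C$ such that $r_C^2$ and $r_{C_1}^2$ do not commute. By Lemma \ref{lem:squares},
\[
(r_Cr_{C'})^2\neq(r_{C'}r_C)^2
\]
holds in $\Gamma_l$ for $C'=C_1$ or for $C'=C_1^{\tp}$. Changing the sign of $C'$ does not affect this inequality, so by Lemma \ref{lem:real} we may assume $C'\sim C$. By the same lemma we can choose $D'=\pm D^{\tp}$ with $D'\sim D$. Note that $r_{D'}=\pm r_D^{-1}$.

Put $r=r_B$ and $s=r_{C'\oplus D'}$, so that $\pi(r),\pi(s)\in\Oc_B$. The matrices
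\[
(rs)^2=(r_Cr_{C'})^2\oplus I_{n-l}\quad\text{and}\quad(sr)^2=(r_{C'}r_C)^2\oplus I_{n-l}
\]
are not proportional. Since $r_D$ and $r_{D'}$ commute, every conjugate of $r$ in $\langle r,s\rangle$ has the form $r_{C''\oplus D}$. No such element is a scalar multiple of $s$, because $D$ is not proportional to $D^{\tp}$. Hence $\pi(r)$ and $\pi(s)$ satisfy \eqref{eq:D}.
\end{proof}

\begin{proposition}\label{pro:one}
Let $B=C\oplus D$ be non-reflexive, where $C$ is a block and $D$ is reflexive of size $m\in\{0,1,2\}$. Then $\Oc_B$ is of type D, except possibly when
\begin{itemize}
\item $n=3$ and $q\in\{3,5,7,13\}$; or
\item $n=4$, $m=0$ and $q\in\{3,7\}$; or
\item $n=4$, $m=2$ and $q\in\{3,5,9\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$, $d$ and $N$ be given by Lemma \ref{lem:block} for $C$, so that $n=2d+m$. Let $\zeta$ generate $K^\times$. Then $\zeta^i\in\F_q$ if and only if $Q=1+q+\dots+q^{d-1}$ divides $i$. Put
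\[
t=\zeta^{q-1}\quad\text{if }m=0,\qquad t=\zeta\oplus N(\zeta)^{-2/m}I_m\quad\text{if }m=1,2.
\]
This matrix is admissible. For $m=0$ this is Lemma \ref{lem:block}(1), since $N(\zeta^{q-1})=1$. For $m>0$, that lemma carries $C$ to $\zeta C$ by a matrix of determinant $N(\zeta)$. Also $D$ is carried to $N(\zeta)^{-2/m}D$ by a matrix of determinant $N(\zeta)^{-1}$; this is clear for $m=1$, and is the same lemma for $m=2$.

By (D2), it remains to find when $t^4$ is scalar.

\emph{Case $m=0$.} Here $d\geq2$, and $t^4$ is scalar exactly when $Q$ divides $4(q-1)$. For $d\geq3$ we have $Q\geq q^2+q+1>4(q-1)$. For $d=2$ the condition says that $q+1$ divides $8$, that is, $q\in\{3,7\}$.

\emph{Case $m>0$, $d\geq2$.} If $t^4$ is scalar, then $Q$ divides $4$, so $q=3$ and $d=2$. But then $\zeta^4=-1$ and $N(\zeta)^2=1$, so $t^4=(-I_4)\oplus I_m$ is not scalar.

\emph{Case $m>0$, $d=1$.} Now $N(\zeta)=\zeta$, and $t^4$ is scalar exactly when $q-1$ divides $4+8/m$. For $m=1$ this means $q\in\{3,5,7,13\}$, and for $m=2$ it means $q\in\{3,5,9\}$.
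\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:translate} it is enough to consider $\Oc_B$, with $B$ as in \eqref{eq:decomposition} and $\sigma_B$ conjugate to $(-1)^{n-1}\nm(x)$.

Suppose that $S$ or $A$ has size greater than $2$. Then Proposition \ref{pro:reflexive} applies, unless $n=4$, $B=A$ and $q\leq9$. In that case $\nm(x)=I_4$, which is the last row of Table \ref{tab}.

Suppose now that $S$ and $A$ have size at most $2$. As $n\geq3$, the form $B$ is not reflexive, so $\nm(x)$ is not scalar. If $S$ and $A$ are both non-empty, then $S\oplus A$ is not reflexive. Hence Proposition \ref{pro:two} applies if $k\geq2$, and also if $k=1$ and both $S$ and $A$ are non-empty. In the remaining cases $B$ is, up to the order of the summands, one of
\[
B_1,\qquad B_1\oplus S,\qquad B_1\oplus A,\qquad A\oplus S,
\]
with all displayed summands non-empty. Each is covered by Proposition \ref{pro:one}. The exceptions there lie in the first three rows of Table \ref{tab}, since for $m=2$ the summand $\sigma_D=\pm I_2$ gives an eigenvalue $\pm1$. \qed

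\begin{proof}[Proof of Corollary \ref{cor}]
The map $z\mapsto zh$ is a rack isomorphism from the $\psi$-twisted class of $y$ onto $\Oc_{yh}^{\theta,\Gb}$. The group $\PGL_n(q)\rtimes\langle\theta\rangle$ acts faithfully on $\Gb$, and $yh\theta$ acts as $y\psi$ does. So $yh$ is $\theta$-semisimple, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Classes that are not of type D}
The following result is not needed for Theorem \ref{thm:main}. It shows that the last row of Table \ref{tab} cannot be removed. The case $q=3$, and the idea of using a quadratic equation, are in \cite[Proposition 5.15]{CG}.

\begin{proposition}\label{pro:not}
If $B$ is skew-symmetric of size $4$ and $q\leq9$, then $\Oc_B$ is not of type D.
\end{proposition}

\begin{proof}
Let $C\sim D\sim B$, so that $C$ and $D$ have the same Pfaffian. The involutions $r=\pi(r_C)$ and $s=\pi(r_D)$ have product $\pi(t)$, where $t=CD^{-1}$. For skew-symmetric $M$ of size $4$, the Pfaffian adjugate $M^\#$ is linear in $M$ and satisfies $MM^\#=\Pf(M)I_4$. By polarization, $CD^\#+DC^\#=\Pf(B)(t+t^{-1})$ is scalar. Thus $t^2-\alpha t+1=0$ for some $\alpha\in\F_q$.

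If $t$ is not scalar, this is its minimal equation, so the order of $\pi(t)$ equals that of $\left(\begin{smallmatrix}0&1\\-1&\alpha\end{smallmatrix}\right)$ in $\PSL_2(q)$. By (F4), the order of $rs$ is in all cases odd or a divisor of $4$. If it is odd, $r$ and $s$ are conjugate in $\langle r,s\rangle$. If it divides $4$, then $(rs)^2=(sr)^2$. So \eqref{eq:D} fails.
\end{proof}

\subsection{The theorem of Carnovale and Garc\'ia Iglesias}\label{subsec:compare}
We recall the setting of \cite[Theorem 1.1]{CG}. Let $T$ be the diagonal torus of $\GL_n(\overline{\F}_q)$, let $F$ be the $q$-Frobenius map, and let $w$ be a permutation commuting with $i\mapsto n+1-i$. Put $T_w=yTy^{-1}$, where $\theta(y)=y$ and $y^{-1}F(y)$ is a monomial matrix representing $w$. Let $\lambda$ be the cycle type of $w$ on the $\lfloor n/2\rfloor$ pairs $\{i,n+1-i\}$.

The theorem states that if $x\in\PGL_n(q)$ has a lift in $T_w$, then $\Oc_x^{\theta,\Gb}$ is of type D unless the class appears in \cite[Table 1]{CG}. That table has nine rows, and it includes all classes with a representative $x$ of one of the following kinds:
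\begin{enumerate}
\item[(a)] (rows 6--9) $\lambda=(1,\dots,1)$, and either $q\in\{3,5\}$; or $n=3$ and $q\in\{7,13\}$; or $n=4$ and $q\equiv3\pmod 4$; or $n=4$ and $q=9$;
\item[(b)] (rows 2 and 4) $n=4$, $\lambda=(2)$, $q\in\{3,7\}$ and $\theta(x)\neq x^{-1}$.
\end{enumerate}
If $x$ has a lift in $T_w$, then $\nm(x)\in T_w$, so $x$ is $\theta$-semisimple. It is therefore enough to place each row of our Table \ref{tab} in (a) or (b).

\emph{Row 1.} For $n=3$ we have $\lambda=(1)$, so (a) holds.

\emph{Row 2.} Since $\nm(x)$ is not scalar, $\theta(x)\neq x^{-1}$. So (a) or (b) holds, according as $\lambda=(1,1)$ or $\lambda=(2)$.

\emph{Row 3.} Write $y^{-1}\nm(x)y=\diag(a,b,b^{-1},a^{-1})$. The map $F$ permutes these entries according to $w$. If $\lambda=(2)$, then $b=a^{\pm q}$, and an eigenvalue $\pm1$ would make $\nm(x)$ scalar. So $\lambda=(1,1)$ and (a) holds.

\emph{Row 4.} Here $XJ$ is skew-symmetric, so $XJ=gJg^{\tp}$ for some $g$, by (F2). Writing $g=g'\diag(c,1,1,1)$ with $\det g'=1$, we get $XJ\sim\diag(c,1,1,c)J$. The class thus has a diagonal representative, and (a) holds with $w=1$. The same change of torus is made in \cite[\S5.4]{CG}, and by Proposition \ref{pro:not} these classes have to be excluded whichever torus represents them.

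This proves \cite[Theorem 1.1]{CG}. Rows 1, 3 and 5 of its table were not needed.

\begin{thebibliography}{AFGV}

\bibitem[AC]{AC} N. Andruskiewitsch and G. Carnovale, \emph{Hopf algebras over Chevalley groups}, arXiv:2603.12428.

\bibitem[ACG]{ACG} N. Andruskiewitsch, G. Carnovale and G. A. Garc\'ia, \emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type I. Non-semisimple classes in $\PSL_n(q)$}, J. Algebra \textbf{442} (2015), 36--65; arXiv:1312.6238.

\bibitem[AFGV]{AFGV} N. Andruskiewitsch, F. Fantino, M. Gra\~na and L. Vendramin, \emph{Finite-dimensional pointed Hopf algebras with alternating groups are trivial}, Ann. Mat. Pura Appl. \textbf{190} (2011), 225--245; arXiv:0812.4628.

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na, \emph{From racks to pointed Hopf algebras}, Adv. Math. \textbf{178} (2003), 177--243.

\bibitem[CG]{CG} G. Carnovale and A. Garc\'ia Iglesias, \emph{$\theta$-semisimple classes of type D in $\PSL_n(q)$}, arXiv:1501.07638. Our numbering follows the arXiv version.

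\bibitem[FV]{FV} F. Fantino and L. Vendramin, \emph{On twisted conjugacy classes of type D in sporadic simple groups}, arXiv:1107.0310.

\bibitem[FG]{FG} J. Fulman and R. Guralnick, \emph{Conjugacy class properties of the extension of $\GL(n,q)$ generated by the inverse transpose involution}, J. Algebra \textbf{275} (2004), 356--396.

\bibitem[G]{G} R. Gow, \emph{The equivalence of an invertible matrix to its transpose}, Linear and Multilinear Algebra \textbf{8} (1980), 329--336.

\bibitem[H]{H} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[R]{R} C. Riehm, \emph{The equivalence of bilinear forms}, J. Algebra \textbf{31} (1974), 45--66.

\bibitem[T]{T} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\bibitem[W]{W} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

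\end{thebibliography}

\end{document}
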